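\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\T}{\mathcal T}
\newcommand{\hE}{\widehat E}
\newcommand{\hR}{\widehat R}
\newcommand{\can}{\mathrm{can}}

\title{Bounded Denominators for the Morava $E$-Theory of Spaces
with Applications to Chromatic Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

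\begin{document}
\maketitle

\begin{abstract}
In Morava $E$-theory modulo an invariant prime ideal, we bound the
denominators needed to extend a cohomology class from a finite CW complex
to a larger one. The bound does not depend on the larger complex.
We deduce a homological form of weak chromatic splitting for all spaces:
$K(m)_*X$ injects into $K(m)_*L_{K(n)}\Sigma^\infty_+X$ whenever
$1\le m\le n$. As further applications, we remove both the finite type and
the sparseness hypotheses from Minami's theorem on the degrees in which
the Morava $K$-theories of a space are nonzero, and we prove a finite form
of Bousfield's theorem on $K(n)$-acyclic spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a prime $p$. The Morava $K$-theories $K(n)$ of different heights are
independent invariants of spectra, but they constrain one another on finite
spectra. Ravenel proved that the rank of $K(n)_*X$ is nondecreasing in $n$
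when $X$ is finite \cite{Rav84}. Hopkins' weak chromatic splitting
conjecture \cite{Hov95} predicts that the $K(n)$-localization of a
$p$-completed finite spectrum retains the lower heights as a summand.
Its coheight one case has been established at sufficiently generic primes
\cite{BMR26}, while counterexamples at heights $p$ and $p+1$ are given in
\cite{OAI26}.

Some of these constraints persist for infinite complexes, provided that
they are spaces. Ravenel, Wilson and Yagita showed that a space of finite
type whose Morava $K$-theory is even at infinitely many heights has even
Morava $K$-theory at all positive heights \cite{RWY98}; see also
\cite{BS17}. Bousfield proved that a $K(n)$-acyclic space is
$K(m)$-acyclic for $1\le m\le n$ \cite{Bou99}, and Wilson found a second
proof \cite{Wil99}. Minami \cite{Min02} studied the set
\[
  S(X,K(n))\subset \Z/2(p-1)
\]
of residue classes of degrees in which the $K(n)$-cohomology of $X$ is
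nonzero. He proved that $S(X,K(n))\subset S(X,K(n+1))$ under two
hypotheses: $X$ has finite type, and $S(X,K(n+1))$ is \emph{sparse},
meaning that it contains no two consecutive classes. In particular,
evenness descends from a single height for spaces of finite type.

Here we consider arbitrary spaces. The results above leave two problems.
The first is whether Minami's inclusion holds without his hypotheses.
The second is whether $K(n)$-localization can destroy an individual
$K(m)$-homology class of a space; Bousfield's theorem treats only the case
in which the reduced suspension spectrum localizes to zero.
We settle both problems, at every prime.

\subsection{Main results}
A space means a CW complex. No finiteness or connectivity condition is
imposed unless it is stated.

\noindent\textbf{Homological chromatic splitting.}

\begin{theorem}\label{thm:A}
For every space $X$ and all $1\le m\le n$, the map
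\[
  K(m)_*X\longrightarrow K(m)_*\bigl(L_{K(n)}\Sigma^\infty_+X\bigr)
\]
is injective.
\end{theorem}

This is a statement about homology. We do not construct a retraction of
spectra.

\noindent\textbf{Comparison in each degree.}
For $i\in\Z/2(p-1)$ and $h\ge1$, put
\[
  b_i(X;h)=\sum_{\substack{0\le d<2(p^h-1)\\ d\equiv i\bmod 2(p-1)}}
  \dim_{\F_p}K(h)_dX\ \in\{0,1,2,\dots,\infty\}.
\]
The modulus $2(p-1)$ is the greatest common divisor of the periods of
$K(n)$ and $K(n+1)$.

\begin{theorem}\label{thm:B}
For every space $X$, every $n\ge1$ and every $i\in\Z/2(p-1)$,
\[
  b_i(X;n)\le b_i(X;n+1).
\]
In particular, $S(X,K(n))\subset S(X,K(n+1))$ for every space $X$.
\end{theorem}

The weaker inequality between total ranks can also be extracted from
Bousfield's theorem by means of J.~Smith's idempotents, in the manner of
Kuhn and Lloyd \cite{KL24}. That method does not separate degrees, and it
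gives nothing when the total rank is infinite.

\noindent\textbf{A finite form of Bousfield's theorem.}

\begin{theorem}\label{thm:C}
Let $Y$ be a finite pointed complex and let $n\ge1$. There is an integer
$N=N(Y,n,p)$ with the following property. If
\[
  Y\to X_1\to X_2\to\dots\to X_N
\]
are maps of pointed spaces, each of which is zero on reduced
$K(n)$-homology, then their composite is zero on reduced $K(m)$-homology
for all $1\le m\le n$.
\end{theorem}

All three theorems fail for spectra. The spectrum $K(m)$ contradicts the
first two, and the desuspended iterates of a $v_m$-self map \cite{HS98}
contradict the third. They also fail at height zero, because $K(\Z,n+2)$
is $K(n)$-acyclic \cite{RW80} but is not rationally acyclic.

\subsection{Ingredients and proof strategy}
\noindent\textbf{Main ingredients.}
Let $E$ be Morava $E$-theory of height $n$, and let
$R=E/(p,u_1,\dots,u_{m-1})$. We need two tools.
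\begin{enumerate}[(1)]
\item \emph{Comparison of heights.} Once $u_m$ is inverted, $R$-homology
agrees with $K(m)$-homology up to a faithfully flat extension of scalars
(Proposition~\ref{prop:compare}). This is a form of the structure theorem
of Johnson and Wilson \cite{JW75}.

\item \emph{A power operation with bounded poles.} The Tate diagonal of
Nikolaus and Scholze \cite{NS18} defines a semilinear operation on
$R$-cohomology. On spaces its poles have bounded order
(Proposition~\ref{prop:operation}). The use of such integrality properties
to constrain the cobordism of spaces goes back to Quillen \cite{Qui71}.
The operation lowers the valuation of $u_m$. We take this observation from
Hahn \cite{Hah16}, who used it to prove that a $K(n)$-acyclic
$H_\infty$-ring is $K(n+1)$-acyclic.
\end{enumerate}

\noindent\textbf{Proof strategy.}
There are three steps.
\begin{enumerate}[(1)]
\item \emph{Reduction to lattices.} We specialize the coefficients of $R$
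to a valuation ring. For a map $Y\to X$ of finite complexes, one number
then measures the denominators needed to extend classes from $Y$ to $X$.

\item \emph{Contraction.} The power operation replaces the specialization
by one at which $u_m$ has smaller valuation, and changes our number by an
amount controlled by $Y$ alone. Iterating and summing a geometric series
gives a bound that is independent of $X$ (Theorem~\ref{thm:uniform}).

\item \emph{Passage to infinite complexes.} A class of height $m$ that is
invisible at height $n$ would require larger and larger denominators on
larger and larger finite subcomplexes. The bound excludes this
(Proposition~\ref{prop:separated}).
\end{enumerate}

\noindent\textbf{Further directions.}
Our argument depends on the coefficient ring of $E$, and it does not apply
to the telescopic theories $T(n)$. It would be interesting to know whether
Theorem~\ref{thm:C} has a telescopic analogue, and to find the best value
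of $N$.

\subsection{Outline}
Part~I contains the main argument. Section~\ref{sec:uniform} proves the
bound on denominators, and Section~\ref{sec:applications} deduces the three
theorems. Part~II, which does not depend on Part~I except for notation,
supplies the two tools: the comparison of heights in
Section~\ref{sec:prep} and the power operation in Section~\ref{sec:power}.

\part{Estimates and Applications}

\section{A uniform bound for denominators}\label{sec:uniform}

\begin{notation}\label{not:main}
Fix integers $1\le m<n$, and put $q=p^m$ and $k=\F_{p^n}$. Let $E$ be the
Morava $E$-theory of the Honda formal group of height $n$ over $k$. It is an
$E_\infty$-ring on which the stabilizer group acts \cite{GH04}. Let
$\hE=E^{h\F_p^\times}$. For a unit $\beta\in\pi_2E$ we have
\[
  E_*=E_0[\beta^{\pm1}],\qquad \hE_*=E_0[\beta^{\pm(p-1)}].
\]
Choose a $p$-typical orientation of $\hE$ and put $u_i=v_i\beta^{1-p^i}$.
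Then $u_0=p$ and $E_0=W(k)[[u_1,\dots,u_{n-1}]]$. Write
\[
  I=(u_0,\dots,u_{m-1}),\qquad A=E_0/I=k[[u_m,\dots,u_{n-1}]],\qquad u=u_m,
\]
and let $\m$ be the maximal ideal of $A$. Define the iterated cofibers
\[
  \hR=\hE/(u_0,\dots,u_{m-1}),\qquad R=E\otimes_{\hE}\hR,\qquad
  R^{(j)}=R/(u_m^j,\dots,u_{n-1}^j).
\]
For every spectrum $Z$, the $A$-module $R_dZ$ is naturally the direct sum
of the modules $\hR_iZ$ over the classes $i\bmod 2(p-1)$ with
$i\equiv d\bmod2$. We write
\[
  \langle-,-\rangle\colon R^0Z\times R_0Z\to A
\]
for the Kronecker pairing of Proposition~\ref{prop:compare}(4).
\end{notation}

\subsection{Points and lattices}
Let $\K$ be an algebraic closure of $k((s))$, with valuation $v$ and
valuation ring $V$.

\begin{definition}
A \emph{point} is a local ring homomorphism $\xi\colon A\to V$ with
$\xi(u)\ne0$. For a finite spectrum $Z$, put
\[
  M_\xi(Z)=\K\otimes_{\xi,A}R^0Z,
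\]
and let $\Lambda_\xi(Z)\subset M_\xi(Z)$ be the $V$-submodule generated by
$1\otimes R^0Z$. We also put
\[
  \epsilon_\xi=\min_{m\le i<n}v(\xi(u_i))>0.
\]
\end{definition}

The module $\Lambda_\xi(Z)$ is finitely generated and torsion-free, hence
free. For a finite complex $X$ we abbreviate $M_\xi(\Sigma^\infty_+X)$ to
$M_\xi(X)$, and likewise for $\Lambda_\xi$.

\begin{lemma}\label{lem:step}
There are constants $c\in\mathbb N$ and $0<\lambda<1$, depending only on
$p,m,n$, and a constant $c_Y\in\mathbb N$ for each finite complex $Y$, with
the following property. For every point $\xi$ there are a point $\xi'$ and
a $\K$-linear isomorphism
\[
  \Phi\colon M_{\xi'}(Z)\xrightarrow{\ \cong\ }M_\xi(Z),
\]
natural in the finite spectrum $Z$, such that:
\begin{enumerate}[(1)]
\item $v(\xi'(u))\le\lambda\,v(\xi(u))$;
\item $\xi(u)^c\,\Phi(\Lambda_{\xi'}(X))\subset\Lambda_\xi(X)$ for every
finite complex $X$;
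\item $\xi(u)^{c_Y}\,\Phi^{-1}(\Lambda_\xi(Y))\subset\Lambda_{\xi'}(Y)$ for
every finite complex $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:power}. Thus
$E^0BC_p=E_0[t]/(w(t))$, and $w(t)\equiv t^qg(t)$ modulo $I$. The polynomial
$g$ is monic of degree $p^n-q$, its other coefficients lie in $\m$, and
$g(0)$ is a unit multiple of $u$.

The roots of $\xi(g)$ have positive valuations. Counted with multiplicity,
these valuations add up to $v(\xi(u))$. So we can choose a root $\tau$ with
\begin{equation}\label{eq:tau}
  \frac{v(\xi(u))}{p^n-q}\le v(\tau)\le v(\xi(u)).
\end{equation}
Sending $t$ to $\tau$ extends $\xi$ to a homomorphism
\[
  \widetilde\xi\colon\T=(E^0BC_p/I)[(tu)^{-1}]\longrightarrow\K
\]
which takes $E^0BC_p$ into $V$. Put $\xi'=\widetilde\xi\circ\varphi$.
By Lemma~\ref{lem:frobenius}(1), $\xi'$ is a local homomorphism to $V$.
By Lemma~\ref{lem:frobenius}(2), it kills $I$ and satisfies
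\[
  v(\xi'(u))=v(\xi(u))-(p-1)(q-1)\,v(\tau).
\]
Hence $\xi'$ is a point, and (1) holds with
\[
  \lambda=1-\frac{(p-1)(q-1)}{p^n-q}.
\]
The inequality $\lambda<1$ is where we use $m\ge1$.

Let $\Phi$ be the base change along $\widetilde\xi$ of the isomorphism
$\Phi_Z$ of Proposition~\ref{prop:operation}. That proposition gives
$\tau^c\Phi(\Lambda_{\xi'}(X))\subset\Lambda_\xi(X)$. By \eqref{eq:tau},
$\tau$ divides $\xi(u)$ in $V$, so (2) follows.

Finally, let $y_1,\dots,y_l$ generate $R^0Y$. For some integer $b$, which
does not depend on $\xi$, all the elements $(tu)^b\Phi_Y^{-1}(1\otimes y_i)$
are linear combinations of elements of $1\otimes R^0Y$ with coefficients in
the image of $E^0BC_p$. Applying $\widetilde\xi$ gives (3) with $c_Y=2b$.
\end{proof}

\subsection{Iteration of the power operation}

\begin{theorem}\label{thm:uniform}
For every finite complex $Y$ there is an integer $C=C(Y)$ such that
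\[
  \xi(u)^C\cdot\bigl(\Lambda_\xi(Y)\cap f^*M_\xi(X)\bigr)
  \subset f^*\Lambda_\xi(X)
\]
for every finite complex $X$, every map of spaces $f\colon Y\to X$ and every
point $\xi$.
\end{theorem}

\begin{proof}
Fix $f$. Let $e_\xi$ be the infimum of $v(z)$ over all nonzero $z\in V$
such that
\[
  z\cdot\bigl(\Lambda_\xi(Y)\cap f^*M_\xi(X)\bigr)\subset f^*\Lambda_\xi(X).
\]
Every $z$ with $v(z)>e_\xi$ has this property.

\noindent\underline{Step 1: a bound that depends on $f$.}
By Proposition~\ref{prop:compare}(3), the image and the cokernel of
$f^*\colon R^0X[u^{-1}]\to R^0Y[u^{-1}]$ are projective. So there is an
$A[u^{-1}]$-linear map $\sigma$ in the opposite direction with
$f^*\sigma f^*=f^*$. Choose $C_f$ so that $u^{C_f}\sigma$ takes the image of
$R^0Y$ into the image of $R^0X$. If $a\in\Lambda_\xi(Y)\cap f^*M_\xi(X)$,
then $a=f^*\sigma(a)$ and $\xi(u)^{C_f}\sigma(a)\in\Lambda_\xi(X)$. Therefore
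\begin{equation}\label{eq:apriori}
  e_\xi\le C_f\,v(\xi(u))\qquad\text{for every point }\xi .
\end{equation}

\noindent\underline{Step 2: one application of the operation.}
Take $\xi'$ and $\Phi$ from Lemma~\ref{lem:step}, and let
$a\in\Lambda_\xi(Y)\cap f^*M_\xi(X)$. Naturality of $\Phi$ and
Lemma~\ref{lem:step}(3) give
\[
  \xi(u)^{c_Y}\Phi^{-1}(a)\in\Lambda_{\xi'}(Y)\cap f^*M_{\xi'}(X).
\]
If $v(z)>e_{\xi'}$, there is thus $\gamma\in\Lambda_{\xi'}(X)$ with
$z\,\xi(u)^{c_Y}\Phi^{-1}(a)=f^*\gamma$. Applying $\Phi$ and
Lemma~\ref{lem:step}(2), we obtain
\[
  z\,\xi(u)^{c+c_Y}a=f^*\bigl(\xi(u)^c\Phi(\gamma)\bigr)\in f^*\Lambda_\xi(X).
\]
It follows that
\begin{equation}\label{eq:recursion}
  e_\xi\le e_{\xi'}+(c+c_Y)\,v(\xi(u)).
\end{equation}

\noindent\underline{Step 3: summation.}
Put $\xi_0=\xi$ and $\xi_{j+1}=(\xi_j)'$. Then
$v(\xi_j(u))\le\lambda^jv(\xi(u))$. By \eqref{eq:recursion} and
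\eqref{eq:apriori}, for every $j$ we have
\[
  e_\xi\le\Bigl(C_f\lambda^j+\frac{c+c_Y}{1-\lambda}\Bigr)v(\xi(u)).
\]
The term involving $f$ tends to zero as $j\to\infty$. Hence any integer
$C>(c+c_Y)/(1-\lambda)$ has the required property.
\end{proof}

\begin{remark}\label{rmk:reduced}
For pointed maps, reduced cohomology is a natural direct summand of
unreduced cohomology. So Theorem~\ref{thm:uniform} also holds for reduced
cohomology.
\end{remark}

\section{Applications to the Morava $K$-theory of spaces}
\label{sec:applications}

\subsection{Passage to infinite complexes}

\begin{lemma}\label{lem:small}
Let $Z$ be a spectrum and suppose that $x\in R_0Z$ maps to zero in
$R^{(j)}_0Z$. Then $\langle\alpha,x\rangle\in\m^j$ for all $\alpha\in R^0Z$.
\end{lemma}

\begin{proof}
Pairing with $\alpha$ is induced by an $E$-module map $R\otimes Z\to R$.
This map induces a compatible map $R^{(j)}\otimes Z\to R^{(j)}$. Hence
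$\langle\alpha,x\rangle$ vanishes in
$\pi_0R^{(j)}=A/(u_m^j,\dots,u_{n-1}^j)$.
\end{proof}

\begin{proposition}\label{prop:separated}
Let $X$ be a space, let $Y\subset X$ be a finite subcomplex and let
$x\in R_0Y$. Suppose that for every $j$ there is a finite subcomplex
$X_j\supset Y$ such that
\[
  \langle\alpha|_Y,x\rangle\in\m^j\qquad\text{for all }\alpha\in R^0X_j .
\]
Then the image of $x$ in $R_0X$ is killed by a power of $u$.
\end{proposition}

\begin{proof}
Suppose not. For a finite subcomplex $X'\supset Y$, let $Q(X')$ be the image
of $R_0Y[u^{-1}]$ in $R_0X'[u^{-1}]$. By Proposition~\ref{prop:compare}(3),
it is a projective direct summand. Since $R_0Y[u^{-1}]$ is a Noetherian
module, there is a finite subcomplex $X_*\supset Y$ such that
$Q(X_*)\to Q(X')$ is bijective for all finite $X'\supset X_*$.

The image of $x$ in $Q(X_*)$ is nonzero, so some linear form on $Q(X_*)$
does not vanish on it. This form extends to $R_0X'[u^{-1}]$ for every finite
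$X'\supset X_*$. By Proposition~\ref{prop:compare}(4), after multiplying by
a power of $u$ we obtain a class $a\in R^0Y$ such that:
\begin{itemize}
\item $h=\langle a,x\rangle\in A$ is nonzero;
\item $a$ lies in the image of $R^0X'[u^{-1}]\to R^0Y[u^{-1}]$ for every
finite $X'\supset X_*$.
\end{itemize}

Choose positive integer weights $d_m,\dots,d_{n-1}$ for which the power
series $h$ has a unique monomial of least weight. Then $\xi(u_i)=s^{d_i}$
defines a point with $\xi(h)\ne0$. Apply Theorem~\ref{thm:uniform} to the
inclusion $Y\subset X_*\cup X_j$. It shows that $\xi(u)^C\otimes a$ is a
$V$-linear combination of restrictions of classes in $R^0X_j$. Pairing with
$x$ gives
\[
  v\bigl(\xi(u^Ch)\bigr)\ge j\,\epsilon_\xi .
\]
The left side is finite and independent of $j$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The case $m=n$ is trivial, so let $m<n$. Write $LX=L_{K(n)}\Sigma^\infty_+X$.
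By Proposition~\ref{prop:compare}(1) and (2), it suffices to show that
$R_*X[u^{-1}]\to R_*(LX)[u^{-1}]$ is injective. Replacing $X$ by
$X\times S^1$ reduces us to degree zero. Clearing denominators, we must show
that a class $x\in R_0X$ which vanishes in $R_0(LX)$ is killed by a power
of $u$.

The spectrum $R^{(j)}$ has a finite filtration whose layers are
$R^{(1)}=E\otimes_{\hE}K_n$, a sum of suspensions of $K(n)$. Hence
$R^{(j)}_0X\to R^{(j)}_0(LX)$ is an isomorphism, and $x$ vanishes in
$R^{(j)}_0X$. Represent $x$ on a finite subcomplex $Y$. For each $j$, this
representative vanishes in $R^{(j)}_0X_j$ for some finite subcomplex
$X_j\supset Y$. Now apply Lemma~\ref{lem:small} and
Proposition~\ref{prop:separated}.
\end{proof}

\subsection{Ranks in each degree}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After reindexing, we must prove $b_i(X;n-1)\le b_i(X;n)$ for $n\ge2$. Take
$m=n-1$. Then $A=k[[u]]$ is a complete discrete valuation ring, and
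$\hR/u=K_n$. Let $L$ be the quotient of $\hR_iX$ by its torsion submodule.
By Proposition~\ref{prop:compare}(1) and (2),
\[
  \operatorname{rank}_AL=b_i(X;n-1).
\]
Moreover, $L/uL$ is a quotient of $\hR_iX/u\hR_iX$, which embeds in
$(K_n)_iX$. Thus
\[
  \dim_kL/uL\le b_i(X;n).
\]

We claim that $\bigcap_ju^jL=0$. Since $\hR_iX$ is a direct summand of
$R_0(X\times S^1)$, it is enough to prove the corresponding statement for
$R_0X$ modulo torsion, for all spaces $X$. Suppose that $x\in R_0X$ can be
written as $x=u^jy_j+z_j$ for every $j$, where $z_j$ is torsion. Represent
$x$ on a finite subcomplex $Y$. The $j$-th equation, and the equation which
says that $z_j$ is torsion, hold in some finite subcomplex $X_j\supset Y$.
As $A$ is a domain, every $\alpha\in R^0X_j$ satisfies
\[
  \langle\alpha|_Y,x\rangle=u^j\langle\alpha,y_j\rangle\in\m^j .
\]
Proposition~\ref{prop:separated} shows that $x$ is torsion, which proves
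the claim.

Let $r\le\operatorname{rank}L$ be finite. Let $L'$ be the intersection of
$L$ with an $r$-dimensional subspace of $L[u^{-1}]$. Elements of $L'$ that
are linearly independent modulo $u$ are linearly independent, so
$\dim L'/uL'\le r$. Since $L'$ is $u$-adically separated and $A$ is
complete, $L'$ is finitely generated. It is therefore free of rank $r$.
Finally, $L/L'$ is torsion-free, so $L'/uL'$ embeds in $L/uL$. Hence
$r\le b_i(X;n)$.

The statement about $S(X,K(n))$ follows, because $K(n)^*X$ is the
$K(n)_*$-linear dual of $K(n)_*X$.
\end{proof}

\subsection{Composites of maps}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
It suffices to find an integer $N$ for each fixed $m<n$. All homology and
cohomology in this proof is reduced; see Remark~\ref{rmk:reduced}. Replace
each space $X$ by $X\vee\Sigma X$. By Proposition~\ref{prop:compare}, it is
then enough to show that the composite is zero on $R_0(-)[u^{-1}]$.

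Fix a point $\xi$ and generators $x_1,\dots,x_l$ of $R_0Y$. By
Proposition~\ref{prop:compare}(4), the linear map
\[
  M_\xi(Y)\to\K^l,\qquad a\mapsto(\langle a,x_i\rangle)_i,
\]
is injective. Choose a left inverse and a basis of $\Lambda_\xi(Y)$.
Bounding the valuations of the matrix entries gives a real number $d$ such
that
\begin{equation}\label{eq:primitive}
  v(\langle a,x_i\rangle)>d\ \text{ for all }i
  \quad\Longrightarrow\quad a\in\m_V\Lambda_\xi(Y),
\end{equation}
where $\m_V$ is the maximal ideal of $V$. Choose $j$ with
$j\epsilon_\xi>d+C(Y)\,v(\xi(u))$, and put $N=j^{\,n-m}$.

The spectrum $R^{(j)}$ has a filtration with $N$ layers, each equivalent to
$R^{(1)}$. By induction on the number of layers, a composite of $N$ maps
that vanish on $K(n)$-homology vanishes on $R^{(j)}$-homology. So the given
composite factors through a map $f\colon Y\to X'$, where $X'\subset X_N$ is
a finite subcomplex in which every $f_*x_i$ has zero image in
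$R^{(j)}_0X'$.

Suppose that $f^*M_\xi(X')\ne0$. After scaling, this subspace contains an
element $a\in\Lambda_\xi(Y)\setminus\m_V\Lambda_\xi(Y)$.
Theorem~\ref{thm:uniform} and Lemma~\ref{lem:small} give
\[
  v(\langle a,x_i\rangle)\ge j\epsilon_\xi-C(Y)\,v(\xi(u))>d
  \qquad\text{for all }i.
\]
This contradicts \eqref{eq:primitive}, so $f^*M_\xi(X')=0$.

The image of $f^*$ in $R^0Y[u^{-1}]$ is a projective direct summand over the
domain $A[u^{-1}]$. Its fiber at $\xi$ is zero, so the image is zero. By
duality, $f$ vanishes on $R_0(-)[u^{-1}]$.
\end{proof}

\part{General Foundations}

\section{Chromatic preparations}\label{sec:prep}
We keep Notation~\ref{not:main}. The results of this section are standard.
We include proofs in order to have them in the form used above, at all
primes.

\subsection{Quotients by regular sequences}

\begin{lemma}\label{lem:koszul}
Let $S$ be an $E_\infty$-ring whose homotopy is concentrated in even
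degrees. Let $x_1,\dots,x_r$ and $y_1,\dots,y_r$ be sequences in $S_0$ that
are regular on $S_*$ and generate the same ideal $J$. Then every element of
$J$ acts null-homotopically on $S/(x_1,\dots,x_r)$, and there is an
equivalence of $S$-modules
\[
  S/(y_1,\dots,y_r)\simeq S/(x_1,\dots,x_r).
\]
\end{lemma}

\begin{proof}
Since $\pi_1(S/x_i)=0$, an $S$-module endomorphism of $S/x_i$ is determined
by its value on the unit. Hence $x_i$ acts as zero on $S/x_i$. It follows
that $J$ acts as zero on $M=S/(x_1,\dots,x_r)$. The unit $S\to M$ therefore
extends successively over $S/y_1$, then $S/(y_1,y_2)$, and so on. The
resulting map induces the identity of $S_*/J$ on homotopy groups.
\end{proof}

By a theorem of Angeltveit \cite{Ang08}, such a quotient of $S$ admits the
structure of an $E_1$-algebra over $S$. We fix such a structure on $R$.

\subsection{Comparison of heights}
For $h\ge1$, let $\hE_h$ be the height $h$ analogue of $\hE$, and put
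\[
  K_h=\hE_h/(u_0,\dots,u_{h-1}),\qquad
  \pi_*K_h=\F_{p^h}[\beta^{\pm(p-1)}].
\]

\begin{proposition}\label{prop:compare}\leavevmode
\begin{enumerate}[(1)]
\item The spectrum $K_h$ is a sum of suspensions of $K(h)$, and
$\dim_{\F_{p^h}}(K_h)_iX=b_i(X;h)$.
\item There are a faithfully flat $A[u^{-1}]$-algebra $B$, a homomorphism
$\F_{p^m}\to B$, and $B$-linear isomorphisms
\[
  B\otimes_A\hR_iZ\cong B\otimes_{\F_{p^m}}(K_m)_iZ,
\]
natural in the spectrum $Z$.
\item For a map $f$ of finite spectra, the kernels, images and cokernels of
$R_d(f)[u^{-1}]$ and $R^d(f)[u^{-1}]$ are finitely generated projective
$A[u^{-1}]$-modules.
\item The multiplication of $R$ defines a natural $A$-bilinear pairing
$R^0Z\times R_0Z\to A$. For finite $Z$ it becomes perfect after inverting
$u$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ring spectrum $K_h$ is a field and is $K(h)$-local. By
\cite[Proposition~1.8]{HS98}, it is a sum of suspensions of $K(h)$.
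Comparing homotopy groups, we find exactly $h$ summands $\Sigma^dK(h)$ for
each class $d\bmod2(p^h-1)$ divisible by $2(p-1)$, and no others. Thus
$\dim_{\F_p}(K_h)_iX=h\cdot b_i(X;h)$.

(2) Let $S=\hE\otimes\hE_m$. Both factors are Landweber exact, so
\[
  S_*=\hE_*\otimes_{BP_*}BP_*BP\otimes_{BP_*}(\hE_m)_*
\]
is flat over $\hE_*$ and over $(\hE_m)_*$; see \cite{Rez98}. It is
concentrated in degrees divisible by $2(p-1)$. In $BP_*BP$ we have
\begin{equation}\label{eq:invariant}
  \eta_L(v_i)\equiv\eta_R(v_i)\pmod{p,v_1,\dots,v_{i-1}}.
\end{equation}
Hence the sequences $u_0,\dots,u_{m-1}$ coming from the two factors generate
the same ideal of $S_0$. Both are regular, by flatness.
Lemma~\ref{lem:koszul} gives
\[
  S\otimes_{\hE}\hR\simeq S\otimes_{\hE_m}K_m .
\]
Smash with $Z$ and take homotopy groups. This gives the stated isomorphism
with $B=S_0/IS_0$.

By \eqref{eq:invariant}, $u$ is invertible in $B$, so $B$ is a flat
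$A[u^{-1}]$-algebra. At any geometric point of
$\operatorname{Spec}A[u^{-1}]$ the formal group has height $m$. By Lazard's
theorem it is isomorphic to the Honda formal group of that height, so the
point lifts to $\operatorname{Spec}B$. Thus $B$ is faithfully flat.

(3) By (2), these modules become free after extension of scalars to $B$.
They are therefore flat. They are also finitely generated over a Noetherian
ring, hence projective. For cohomology, apply this to the Spanier--Whitehead
dual of $f$.

(4) A class in $R^0Z$ is the same as an $R$-module map $R\otimes Z\to R$,
and the pairing is its effect on $\pi_0$. If $Z$ is finite, then
$R[u^{-1}]\otimes Z$ has finitely generated projective homotopy groups by
(3). It is thus a retract of a finite sum of suspensions of $R[u^{-1}]$.
For such modules the assertion is clear.
\end{proof}

\section{The Tate diagonal and power operations}\label{sec:power}

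\subsection{The Frobenius on coefficients}
Let $t\in E^0BC_p$ be the degree zero Euler class of the standard character.
By the Weierstrass preparation theorem (see \cite[Section~5]{HKR00}),
\[
  E^0BC_p=E_0[[t]]/([p](t))=E_0[t]/(w(t)).
\]
Here $w$ is monic of degree $p^n$ and reduces to $t^{p^n}$ over $k$, and the
odd cohomology of $BC_p$ vanishes. Since $[p](t)\equiv ut^q$ modulo
$(I,t^{q+1})$, we have $w(t)\equiv t^qg(t)$ modulo $I$, where $g(0)$ is a
unit multiple of $u$.

The Tate construction for the trivial action is
$E^{tC_p}=E^{hC_p}[t^{-1}]$. It receives two $E_\infty$-maps from $E$: the
canonical map $\can$, which is flat on homotopy groups, and the Tate-valued
Frobenius $\varphi$ of \cite[Section~IV.1]{NS18}. We regard elements of
$E_*$ as elements of $\pi_*E^{tC_p}$ by means of $\can$.

\begin{lemma}[{cf.\ \cite[Sections~2 and~4]{Hah16}}]
\label{lem:frobenius}\leavevmode
\begin{enumerate}[(1)]
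\item For $a\in E_0$, the element $\varphi(a)$ is the image of a class
$P(a)\in E^0BC_p$ with $P(a)\equiv a^p$ modulo $t$.
\item There is a unit $\varepsilon\in E^0BC_p$ such that, for $0\le i<n$,
\[
  \varphi(u_i)\equiv(\varepsilon t^{p-1})^{1-p^i}\,u_i
  \pmod{u_0,\dots,u_{i-1}}
\]
in $\pi_0E^{tC_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $P$ to be the total power operation. It restricts to the
$p$-th power on the trivial subgroup.

The total power operation of $\beta$, viewed as a class in
$\widetilde E^0(S^2)$, is a Thom class for the complex regular
representation of $C_p$. Restricting to the diagonal shows that
$\varphi(\beta)/\beta$ is an Euler class of the reduced regular
representation. Up to a unit of $E^0BC_p$, this Euler class is
$\prod_{i=1}^{p-1}[i](t)$. Hence $\varphi(\beta)=\varepsilon t^{p-1}\beta$
for a unit $\varepsilon$.

The maps $\can$ and $\varphi$ define two $p$-typical orientations of
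$E^{tC_p}$. By \eqref{eq:invariant}, $\varphi(v_i)\equiv v_i$ modulo
$(u_0,\dots,u_{i-1})$. Substituting $u_i=v_i\beta^{1-p^i}$ proves (2).
\end{proof}

In particular, $\varphi(u_0),\dots,\varphi(u_{m-1})$ is a regular sequence
on $\pi_*E^{tC_p}$, and it generates the same ideal as $u_0,\dots,u_{m-1}$.
Both $\can$ and $\varphi$ induce homomorphisms from $A[u^{-1}]$ to
\[
  \T=(E^0BC_p/I)[(tu)^{-1}].
\]

\subsection{An operation with bounded poles}

\begin{proposition}\label{prop:operation}
There is a $\T$-linear isomorphism
\[
  \Phi_Z\colon\T\otimes_{\varphi,A}R^0Z\xrightarrow{\ \cong\ }
  \T\otimes_{\can,A}R^0Z,
\]
natural in the finite spectrum $Z$. Moreover, there is an integer
$c=c(p,m,n)$ such that, for every finite complex $X$ and every
$\alpha\in R^0X$, the element $t^c\,\Phi_X(1\otimes\alpha)$ lies in the
image of $E^0BC_p\otimes_{E_0}R^0X$.
\end{proposition}

\begin{proof}
We use three facts from \cite[Sections~III.1, III.3 and~IV.3]{NS18}.
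\begin{enumerate}[(a)]
\item The functor $M\mapsto(M^{\otimes p})^{tC_p}$ is exact. The same proof
shows that
\[
  T(M)=(M^{\otimes_Ep})^{tC_p}
\]
is an exact functor on $E$-modules.
\item The Tate diagonal $\Delta\colon M\to(M^{\otimes p})^{tC_p}$ is a lax
symmetric monoidal natural transformation. Its composite with the
multiplication of $E$ is $\varphi$.
\item For $M=\Sigma^\infty_+X$, the Tate diagonal lifts to
$(M^{\otimes p})^{hC_p}$ by means of the diagonal of $X$.
\end{enumerate}

\noindent\underline{Step 1: construction.}
By (b), the composite $M\to(M^{\otimes p})^{tC_p}\to T(M)$ induces a natural
map of $E^{tC_p}$-modules
\[
  E^{tC_p}\otimes_{\varphi,E}M\longrightarrow T(M).
\]
It is an equivalence for $M=E$. By (a), it is an equivalence for every
perfect $E$-module, and in particular for $R$. Combining it with
Lemmas~\ref{lem:koszul} and~\ref{lem:frobenius}(2), we obtain equivalences
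of $E^{tC_p}$-modules
\begin{equation}\label{eq:equivalences}
  E^{tC_p}\otimes_{\varphi,E}R\xrightarrow{\ \simeq\ }T(R)
  \xrightarrow[\ \simeq\ ]{\ \theta\ }E^{tC_p}\otimes_{\can,E}R .
\end{equation}

Smash these with the dual of $Z$, invert $u$, and take $\pi_0$. On the left,
inverting $u$ is the same as inverting $\varphi(u)$, because the two
elements differ by a unit modulo $I$. By
Proposition~\ref{prop:compare}(3), $R^*Z[u^{-1}]$ is projective over
$A[u^{-1}]$. The sequence $u_0,\dots,u_{m-1}$ remains regular under both
$\varphi$ and $\can$. So the higher Tor groups vanish in the K\"unneth
spectral sequences for both ends of \eqref{eq:equivalences}. This gives the
isomorphism $\Phi_Z$. By construction, $\Phi_Z(1\otimes\alpha)$ is
represented by the composite
\[
  Z\xrightarrow{\ \alpha\ }R\longrightarrow T(R)
  \xrightarrow{\ \theta\ }E^{tC_p}\otimes_{\can,E}R .
\]

\noindent\underline{Step 2: a compactness statement.}
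We claim that $H=(R^{\otimes_Ep})^{hC_p}$ is a perfect $E$-module. Let
$\mathcal D$ be the thick subcategory of $E$-modules with $C_p$-action
generated by $E$, with the trivial action, and by $E\otimes(C_p)_+$. It is
closed under tensor products. It contains $E\otimes S^\rho$, where $\rho$ is
the real regular representation, because $S^\rho$ is a finite $C_p$-complex.

The two-cell filtration of $E/u_i$ induces a finite filtration of
$(E/u_i)^{\otimes_Ep}$. Its layers are $E$, $E\otimes S^\rho$, and finite
sums of suspensions of $E\otimes(C_p)_+$. Hence $R^{\otimes_Ep}$ lies in
$\mathcal D$. The homotopy fixed points of the two generators of
$\mathcal D$ are the finite free $E$-modules $E^{hC_p}$ and $E$. The claim
follows.

\noindent\underline{Step 3: the order of the poles.}
The composite
\[
  H\longrightarrow T(R)\xrightarrow{\ \theta\ }E^{tC_p}\otimes_{\can,E}R
  =\operatorname{colim}\bigl(E^{hC_p}\otimes_ER\xrightarrow{\ t\ }
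  E^{hC_p}\otimes_ER\xrightarrow{\ t\ }\cdots\bigr)
\]
is $E$-linear with respect to $\can$. By Step~2, it factors through some
finite stage of the colimit, say stage $c$. This integer does not involve
any space.

Now let $X$ be a finite complex and let $\alpha\colon\Sigma^\infty_+X\to R$.
By (c) and the naturality of $\Delta$, the composite
$\Sigma^\infty_+X\to R\to T(R)$ lifts to $H$. Therefore
$t^c\,\Phi_X(1\otimes\alpha)$ comes from
\[
  [\Sigma^\infty_+X,\ E^{hC_p}\otimes_ER]=E^0BC_p\otimes_{E_0}R^0X .
  \qedhere
\]
\end{proof}

\begin{remark}
Fact (c) is the only property of spaces, as opposed to finite spectra, that
enters the proof of Theorem~\ref{thm:uniform}.
\end{remark}

\end{document}
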